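\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{\textsc{Theorem}}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\cn}{\widetilde{\mathscr{O}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\un}{\underline{1}}
\newcommand{\se}{\subseteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the values of dual ideals along non-Gorenstein curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Pol proved that on a Gorenstein curve the values of a fractional ideal determine those of its dual by a symmetry. We find all the reduced curves, with any number of branches, on which the former values determine the latter by any rule at all. They are the curves for which $\omega_D/\omega_{\widetilde D}$ is a direct sum of cyclic modules, the Gorenstein case being that of one summand. The rule is then a symmetry with as many centres as the Cohen--Macaulay type. More generally, we characterize the fractional ideals $J$ such that the values of $J:I$ depend only on those of $I$. We deduce explicit classifications for irreducible curves and for curves with smooth branches, and we show that every $J$ has this property exactly when the curve has finite Cohen--Macaulay representation type.
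\end{abstract}

\maketitle

\section{Introduction}

Let $D=D_1\cup\dots\cup D_p$ be a germ of reduced complex analytic curve with local ring $(\co,\m)$, normalization $\cn=\bigoplus_{i=1}^p\C\{t_i\}$ and total ring of fractions $Q$. The orders in $t_1,\dots,t_p$ define the value map $\val=(\val_1,\dots,\val_p)$. A fractional ideal $I$ is a finitely generated $\co$-submodule of $Q$ which contains a non zero divisor, and $\val(I)\subset\Z^p$ is the set of values of its non zero divisors. We write $J:I=\{g\in Q;\ gI\se J\}$ and $I^\vee=\co:I$. The conductor $\gamma\in\N^p$ is defined by $\cn^\vee=t^\gamma\cn$. We set $\un=(1,\dots,1)$ and, for $w\in\Z^p$,
$$\Delta_i(w,I)=\{\alpha\in\val(I);\ \alpha_i=w_i \text{ and } \alpha_k>w_k \text{ for } k\ne i\},\qquad \Delta(w,I)=\bigcup_{i=1}^p\Delta_i(w,I).$$

E.~Kunz \cite{Ku} for $p=1$, and F.~Delgado de la Mata \cite{De} in general, characterized Gorenstein curves by a symmetry of $\val(\co)$. D.~Pol extended this symmetry to all fractional ideals:

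\begin{theo}[{\cite[Theorem 1.2]{Po}}]\label{pol}
The curve $D$ is Gorenstein if and only if, for all fractional ideals $I$ and all $v\in\Z^p$,
$$v\in\val(I^\vee)\iff\Delta(\gamma-v-\un,I)=\emptyset.$$
\end{theo}

P.~Korell, M.~Schulze and L.~Tozzo \cite{KST}, building on \cite{DA}, proved that such a formula holds on any reduced curve once $I^\vee$ is replaced by $J:I$ with $J$ a canonical ideal. In this case the inclusion
$$\val(J:I)\se\val(J)-\val(I):=\{v\in\Z^p;\ v+\val(I)\se\val(J)\}$$
is an equality, whereas it can be strict in general \cite[Example 3.3]{BDF}. E.~M.~N.~de~Guzm\'an and A.~Hefez \cite[Theorem 2]{GH} showed conversely that the formula of Theorem~\ref{pol}, with $\gamma$ replaced by the conductor of $J$, computes all the sets $\val(J:I)$ only if $J$ is canonical.

These results give the range of validity of one particular formula. They leave open the question of which non-Gorenstein curves have the property that $\val(I)$ determines $\val(I^\vee)$. Our main theorem answers this question. We denote by $\omega_D$ the dualizing module and by $\omega_{\widetilde D}\se\omega_D$ the module of holomorphic forms on the normalization.

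\begin{theo}\label{main}
Let $D$ be a reduced curve of Cohen--Macaulay type $r$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\val(I^\vee)$ depends only on $\val(I)$, where $I$ runs over the fractional ideals.
\item[(b)] $\val(I^\vee)=\val(\co)-\val(I)$ for all fractional ideals $I$.
\item[(c)] There exist $\gamma^1,\dots,\gamma^r\in\N^p$ such that, for all fractional ideals $I$ and all $v\in\Z^p$,
$$v\in\val(I^\vee)\iff\Delta(\gamma^j-v-\un,I)=\emptyset\ \text{ for } j=1,\dots,r.$$
\item[(d)] The $\co$-module $\omega_D/\omega_{\widetilde D}$ is a direct sum of cyclic modules.
\end{enumerate}
One can then take $\sup(\gamma^1,\dots,\gamma^r)=\gamma$. A formula as in \textup{(c)} never holds with fewer than $r$ vectors.
\end{theo}

Theorem~\ref{pol} is the case of a single vector. We deduce Theorem~\ref{main} from a statement for an arbitrary fractional ideal $J$. After dividing $J$ by an element of minimal value, we may assume that $1\in J\se\cn$; we then say that $J$ is \emph{normalized}. We write $\omega_D=K\,\mathrm{d}t$, so that $K$ is a canonical ideal with $K:\cn=\cn$. We call a normalized ideal $J$ \emph{split} if the submodule $M=(K:J)/\cn$ of $Q/\cn$ has generators $\mu_1,\dots,\mu_n$ such that
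$$JM=J\mu_1\oplus\dots\oplus J\mu_n.$$
A canonical ideal is split, since $M$ is then cyclic.

\begin{theo}\label{general}
Let $J$ be a normalized fractional ideal. The following are equivalent:
\begin{enumerate}
\item[(a)] $\val(J:I)$ depends only on $\val(I)$, where $I$ runs over the fractional ideals.
\item[(b)] $\val(J:I)=\val(J)-\val(I)$ for all fractional ideals $I$.
\item[(c)] There exist $\gamma^1,\dots,\gamma^n\in\N^p$ such that, for all $I$ and $v$, we have $v\in\val(J:I)$ if and only if $v+\val(I)\se\N^p$ and $\Delta(\gamma^j-v-\un,I)=\emptyset$ for $j=1,\dots,n$.
\item[(d)] $J$ is split.
\end{enumerate}
\end{theo}

Both theorems are proved in section~\ref{part1}. For a split ideal we show that the poles of well chosen generators are arranged along a forest, and this yields the symmetry. For the converse, we deform submodules of $J$ without changing their values, and we conclude by an exchange argument.

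In section~\ref{part2} we make the condition explicit. It can be read from the value semigroup (Corollary~\ref{comb}). The irreducible curves which satisfy it are the Gorenstein ones and those of two further families (Proposition~\ref{irred}). The curves with smooth branches which satisfy it are the trees of Gorenstein curves glued along branches (Proposition~\ref{glue}). Finally, the equality $\val(J:I)=\val(J)-\val(I)$ holds for all pairs $I,J$ if and only if $D$ dominates a simple singularity (Proposition~\ref{ade}).

\section{The symmetry of values with several centres}\label{part1}

We first translate duality into a statement on polar parts. We then study split ideals in subsection~\ref{suff}, prove that splitting is necessary in subsection~\ref{nec}, and finish the proofs in subsection~\ref{end}.

\subsection{Fractional ideals and polar parts}

Dimensions are taken over $\C$. We give $\Z^p$ the product order, we denote its canonical basis by $(e_1,\dots,e_p)$, and we set $|\alpha|=\sum\alpha_i$ and $I_\alpha=I\cap t^\alpha\cn$. Let $m=(m_1,\dots,m_p)$ be the vector of multiplicities of the branches. We fix $x\in\m$ with $\val(x)=m$, so that $\m\cn=x\cn$. The $i$th projection of $\val(I)$ is denoted by $\val_i(I)$.

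\begin{lem}[{see \cite[\S1]{De}, \cite[\S2]{Po}}]\label{basic}
Let $I$ be a fractional ideal and $v\in\Z^p$. Then $\dim I_v/I_{v+e_i}\le1$, with equality if and only if some $\alpha\in\val(I)$ satisfies $\alpha\ge v$ and $\alpha_i=v_i$. Moreover, $v\in\val(I)$ if and only if $I_v\ne I_{v+e_i}$ for all $i$. In particular, $\val(I)$ and the function $v\mapsto\dim I/I_v$ determine each other.
\end{lem}

The map $I\mapsto K:I$ is an involution on fractional ideals which reverses inclusions and preserves the dimensions of quotients \cite{HK}. The next proposition is the theorem of \cite{KST} in our normalization. We include a proof for completeness.

\begin{prop}\label{kst}
We have $v\in\val(K:I)$ if and only if $\Delta(-v-\un,I)=\emptyset$.
\end{prop}
\begin{proof}
We have $(K:I)_v=K:(I+t^{-v}\cn)$. Hence $(K:I)_v=(K:I)_{v+e_i}$ if and only if $t^{-v-e_i}\cn\se I+t^{-v}\cn$, that is, $I_{-v-e_i}\ne I_{-v}$. By Lemma~\ref{basic} this means that $\Delta_i(-v-\un,I)\neq\emptyset$, and the same lemma gives the result.
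\end{proof}

Let $P=Q/\cn$ be the module of polar parts, and let $W=K/\cn\simeq\omega_D/\omega_{\widetilde D}$. For $\mu\in P$ we denote by $[\mu]\in\N^p$ the vector of its pole orders. For a submodule $N\se P$ and $\alpha\in\N^p$ we set $N_\alpha=\{\mu\in N;\ [\mu]\le\alpha\}$. Thus $\cn\mu=P_{[\mu]}$, and $I\mu\simeq I/I_{[\mu]}$ for $I\se\cn$.

For a fractional ideal $I\se\cn$ and a finite dimensional $\co$-submodule $N\se P$, we set
$$I^\perp=(K:I)/\cn=\{\mu\in P;\ I\mu\se W\},\qquad N^\perp=\{f\in\cn;\ fN\se W\}.$$
By duality these maps are inverse to each other, they reverse inclusions, and $\dim I^\perp=\dim\cn/I$. We have $\co^\perp=W$ and, for $\alpha\in\N^p$,
\begin{equation}\label{dim}
(I+t^\alpha\cn)^\perp=(I^\perp)_\alpha,\qquad \dim I/I_\alpha+\dim(I^\perp)_\alpha=|\alpha|.
\end{equation}

\begin{lem}\label{unit}
The ideal $N^\perp$ contains a unit of $\cn$ if and only if no $\nu\in N$ satisfies $[\nu]\in\{e_1,\dots,e_p\}$. If $y\in W$ and $[y]=qe_i$ with $q\ge1$, then $q\not\equiv1\bmod m_i$.
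\end{lem}
\begin{proof}
We have $N^\perp\se t^{e_i}\cn$ if and only if $P_{e_i}\se N$, so Lemma~\ref{basic} gives the first claim. If $q=1+bm_i$, then $x^by\in W$ and $[x^by]=e_i$, which is impossible since $1\in W^\perp$.
\end{proof}

From now on $J$ is a normalized fractional ideal and $M=J^\perp$. Then $M\se JM\se W$.

\begin{de}
A finite generating family $(\mu_j)$ of $M$ is \emph{direct} on a fractional ideal $H\se J$ if $HM=\bigoplus_jH\mu_j$. A \emph{basis} of $M$ is a minimal generating family. The \emph{coordinates} of $\mu\in M$ in a basis are those of its class in $M/\m M$.
\end{de}

Every generating family satisfies $\sum_j\dim H\mu_j\ge\dim HM$, with equality exactly when it is direct on $H$.

\begin{lem}\label{trunc}
Let $\alpha\in\N^p$ and write $J_\alpha=gJ'$ with $J'$ normalized. Then $J'^\perp=gM$. If $(\mu_j)$ is direct on $J$, then $(g\mu_j)$ is direct on $J'$. If $J'$ is split, then $M$ has a basis which is direct on $J_\alpha$.
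\end{lem}
\begin{proof}
We have $K:J'=g(K:J)+gt^{-\alpha}\cn$ and $gt^{-\alpha}\in\cn$, so $J'^\perp=gM$. The second claim follows from $J'(g\mu)=J_\alpha\mu$. For the last one, we lift to $M$ a family direct on $J'$, we add generators of the kernel of $g\colon M\to gM$, which is killed by $J_\alpha$, and we extract a basis.
\end{proof}

\subsection{The poles of a direct family}\label{suff}

Let $(\mu_j)$ be direct on $J$. Since $1\in J$, we have $M=\bigoplus_j\co\mu_j$. We set $\gamma^j=[\mu_j]$ and $M^j=\bigoplus_{l\ne j}\co\mu_l$, so that $M_{\gamma^j}=\co\mu_j\oplus(M^j)_{\gamma^j}$.

\begin{lem}\label{direct}
With these notations:
\begin{enumerate}
\item $W_{\gamma^j}=J\mu_j\oplus(M^j)_{\gamma^j}$ for all $j$.
\item If $j\ne l$, every element of $\val_i(J)$ smaller than $\min(\gamma^j_i,\gamma^l_i)$ is a multiple of $m_i$.
\item If $j\ne l$ and $\mu_j\ne0$, then $\mu_j\notin x\cn\mu_l$.
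\end{enumerate}
\end{lem}
\begin{proof}
(1) The sum on the right is direct and is contained in $W_{\gamma^j}$. Applying \eqref{dim} to $J$ and then to $\co$, we get
$$\dim J\mu_j+\dim(M^j)_{\gamma^j}=|\gamma^j|-\dim\co\mu_j=\dim W_{\gamma^j}.$$

(2) Let $c=\min(\gamma^j_i,\gamma^l_i)$. By (1) and directness,
$$W_{ce_i}\se(J\mu_j\oplus M^j)\cap(J\mu_l\oplus M^l)=M.$$
Hence $J\se\co+t^{ce_i}\cn$, and $\val_i(J)$ has no element strictly between $0$ and $\min(c,m_i)$. Now let $a=bm_i<c$ with $b\in\N$, and write $J_{ae_i}=gJ'$ with $J'$ normalized. Since $x^b\in J$, we have $\val_i(g)=a$. By Lemma~\ref{trunc} we may apply the preceding argument to $J'$ and $(g\mu_k)_k$. It shows that $\val_i(J)$ has no element strictly between $a$ and $\min(c,a+m_i)$.

(3) Since $\m\mu_j+M^j\ne M$, there exists $\xi\in(\m\mu_j+M^j)^\perp$ with $\xi\notin J$. Then $\xi\mu_j\notin W$, $\xi\mu_l\in W_{\gamma^l}$ and $x\xi\in J$. By (1) we can subtract an element of $J$ from $\xi$ so that $\xi\mu_l\in M^l$. Then $x\xi\mu_l\in J\mu_l\cap M^l=0$. If $\mu_j\in x\cn\mu_l$, this gives $\xi\mu_j=0$, a contradiction.
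\end{proof}

The \emph{incidence graph} of vectors $\gamma^1,\dots,\gamma^n\in\N^p$ is the bipartite graph whose vertices are the branches $D_i$ and the indices $j$, with an edge between $D_i$ and $j$ when $\gamma^j_i>0$.

\begin{prop}\label{forest}
Assume that $J$ is split. Among the families of non zero elements which are direct on $J$, let $(\mu_j)$ minimize $\sum_j|\gamma^j|$. Then:
\begin{enumerate}
\item[(T1)] The incidence graph of the $\gamma^j$ is a forest.
\item[(T2)] For all $i$ and all $q\ge1$ with $q\not\equiv1\bmod m_i$, at most one index $j$ satisfies $\gamma^j_i-q\in\val_i(J)$.
\item[(T3)] $\sum_j\dim\co/\co_{\gamma^j}=\dim\cn/J$.
\end{enumerate}
\end{prop}
\begin{proof}
Property (T3) follows from $M=\bigoplus\co\mu_j$. We claim that
\begin{equation}\label{min}
M_{\gamma^j-e_i}=\m\mu_j\oplus(M^j)_{\gamma^j}\qquad\text{whenever }\gamma^j_i>0.
\end{equation}
Indeed, an element $\mu\in M_{\gamma^j-e_i}$ with a non zero coordinate on $\mu_j$ could replace $\mu_j$. Since $\dim J\mu\le\dim J\mu_j$, the new family would still be direct, contrary to minimality. This proves the inclusion $\se$. Equality follows because the left-hand side has codimension at most one in $M_{\gamma^j}$.

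\smallskip
Let us prove (T1). Suppose that $\gamma^j_i>0$ and $\gamma^j_k>0$ with $i\ne k$. By \eqref{min}, $M_{\gamma^j-e_i-e_k}$ has codimension one in $M_{\gamma^j}$. By \eqref{dim}, $J_{\gamma^j-e_i-e_k}\ne J_{\gamma^j}$, so $J\mu_j$ contains a non zero element of $W_{e_i+e_k}$. A cycle through $s$ branches $D_{i_1},\dots,D_{i_s}$ and $s$ indices would therefore give, by directness, $s$ independent elements of $W_\alpha$, where $\alpha=e_{i_1}+\dots+e_{i_s}$. But $\co_\alpha=\m$, so $\dim W_\alpha=s-1$.

\smallskip
Let us prove (T2). We write $c_k=\gamma^k_i$ for all $k$. Suppose that $c_j-q$ and $c_l-q$ belong to $\val_i(J)$, with $j\ne l$ and $c_j\le c_l$. By Lemma~\ref{direct}(2), $c_j-q=bm_i$ for some $b\in\N$. Thus $c_j-1$ is not a multiple of $m_i$, and the same lemma gives $c_j-1\notin\val_i(J)$. By \eqref{dim} there exists $z\in M$ with $[z]=c_je_i$. If $\mu_j$ had a pole on another branch $D_{i'}$, we would have $z\in M_{\gamma^j-e_{i'}}=M_{\gamma^j-e_i}$ by \eqref{min}, which is false. Hence $\gamma^j=c_je_i$. Then $\mu_j\in(M^l)_{\gamma^l}$, and \eqref{min} gives $c_j<c_l$.

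We can now write $\mu_j=h\mu_l$, where $h\in\cn$ vanishes on the branches other than $D_i$ and $\val_i(h)=c_l-c_j$. By Lemma~\ref{direct}(3), $c_l-c_j<m_i$. So the element $c_l-q=bm_i+c_l-c_j$ of $\val_i(J)$ is not a multiple of $m_i$. By Lemma~\ref{direct}(2), $c_k\le c_l-q$ for all $k\ne l$. It follows that $f=x^bh$ kills $\mu_k$ for all $k\ne l$, while $f\mu_l=x^b\mu_j\in W$. Hence $f\in M^\perp=J$. Then $x^b\mu_j$, which has a pole of order $q$, is a non zero element of $J\mu_j\cap J\mu_l$. This contradicts directness.
\end{proof}

The next proposition shows that under these conditions the pole orders of the generators determine $M$ up to a unit.

\begin{prop}\label{rigid}
Let $\mu_1,\dots,\mu_n$ be any elements of $M$ whose vectors $\gamma^j=[\mu_j]$ satisfy \textup{(T1)--(T3)}. Let $\nu_j\in P$ be such that $[\nu_j]=\gamma^j$ for all $j$. Then the sum $\sum_jJ\nu_j$ is direct, and there is a unit $u$ of $\cn$ such that $u\sum_j\co\nu_j=M$.
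\end{prop}
\begin{proof}
Let $y_j=f_j\nu_j$ with $f_j\in J$, not all $y_j$ being zero, and let $y=\sum_jy_j$. We claim that $|[y]|\ge2$.

If $y_l$ has a pole of order $q$ on $D_i$, then $\gamma^l_i-q\in\val_i(J)$. Suppose that $[y_j]=qe_i$ with $q\ge1$. Since $[y_j]=[f_j\mu_j]$ and $f_j\mu_j\in W$, Lemma~\ref{unit} gives $q\not\equiv1\bmod m_i$. So $q\ge2$, and by (T2) no other $y_l$ has a pole of order exactly $q$ on $D_i$.

Let $\Sigma$ be the set of indices $j$ such that $y_j$ has poles on at least two branches. If $\Sigma$ is empty, the non zero pole orders of the $y_j$ on each branch are distinct and at least $2$, and the claim follows. Otherwise, we join each $j\in\Sigma$ to the branches on which $y_j$ has a pole. By (T1) this graph is a forest. It has at least two vertices of degree one, and these are branches. On each of these two branches the non zero pole orders of the $y_j$ are distinct, so $y$ has a pole there. The claim is proved.

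Let $N=\sum\co\nu_j$. By the claim, the sum $JN=\sum J\nu_j$ is direct, and by Lemma~\ref{unit} there is a unit $u\in(JN)^\perp$. Then $uN\se J^\perp=M$. Finally $\dim N=\sum\dim\co/\co_{\gamma^j}=\dim M$ by (T3).
\end{proof}

\subsection{Necessity of the splitting}\label{nec}

\begin{prop}\label{necessary}
If $\val(J:I)$ depends only on $\val(I)$, then $J$ is split.
\end{prop}
\begin{proof}
We argue by induction on $\dim J/(J:\cn)$. For $I\se\cn$ we have $(IM)^\perp=(J:I)\cap\cn$. Hence, by the hypothesis and Lemma~\ref{basic},
\begin{equation}\label{const}
\dim IM\ \text{ depends only on }\val(I).
\end{equation}
Let $Z=J_m$, so that $\m J\se Z$. For $\alpha\in\N^p$ and $\mu\in M$ we set
$$\rho(\alpha)=\dim J/(Z+J_\alpha),\qquad\rho(\mu)=\rho([\mu])=\dim J\mu/Z\mu.$$
Among the bases of $M$ which minimize $\sum_j\rho(\mu_j)$, we choose one which minimizes $\sum_j\dim J\mu_j$. We prove in three steps that this basis $(\mu_j)$ is direct on $J$.

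\medskip
\textit{First step: if $\sum_jf_j\mu_j=0$ with $f_j\in J$, then $f_j\mu_j\in Z\mu_j$ for all $j$.}

\smallskip
Suppose that $A=\{j;\ f_j\mu_j\notin Z\mu_j\}$ is not empty. We may assume that $1\in A$ and that $s=\rho(\mu_1)$ is the maximum of the $\rho(\mu_j)$ for $j\in A$. Let $M^-$ be the submodule of elements of $M$ whose coordinate on $\mu_1$ is zero, and let $X=(M^-)^\perp$. Then $\dim X/J=1$ and $\m X\se J\cap t^m\cn=Z$.

If $\rho(\alpha)<s$, then $M_\alpha\se M^-$: otherwise we could replace $\mu_1$ by an element of $M_\alpha$ and decrease $\sum\rho(\mu_j)$. By \eqref{dim},
\begin{equation}\label{XJ}
X+t^\alpha\cn=J+t^\alpha\cn\qquad\text{whenever }\rho(\alpha)<s.
\end{equation}

Let $V\se X/Z$ be a subspace of dimension $s$. Its preimage $I$ in $X$ is a fractional ideal. If $\pi_\alpha\colon X/Z\to\cn/(Z+t^\alpha\cn)$ is the natural map, then
$$\dim I/I_\alpha=\dim Z/Z_\alpha+\dim\pi_\alpha(V),\qquad\dim\pi_\alpha(V)\le\min(s,\rho(\alpha)),$$
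where the inequality comes from \eqref{XJ}. We say that $V$ is \emph{general} if this inequality is an equality for all $\alpha\in\N^p$. There are only finitely many distinct maps $\pi_\alpha$, so this is a Zariski open condition. By Lemma~\ref{basic}, the preimages of all general subspaces have the same set of values.

Since $\dim\pi_\alpha(J/Z)=\rho(\alpha)$ and $s\le\dim J/Z$, there is a general subspace $V$ contained in $J/Z$. For $j\in A$ we have $\pi_{[\mu_j]}(V)=\pi_{[\mu_j]}(J/Z)$, so we can choose $g_j\in V$ with the same image as $f_j$ under $\pi_{[\mu_j]}$. Then $g_1\ne0$, and $\sum_{j\in A}g_j\mu_j=0$ in $XM/ZM$. We choose a linear form $\phi$ on $V$ with $\phi(g_1)=1$, and an element $\xi\in X\setminus J$. For $\lambda\in\C$, let $I^\lambda$ be the preimage in $X$ of the subspace $\{g+\lambda\phi(g)\xi;\ g\in V\}$. This subspace is general for $\lambda=0$, hence for all but finitely many $\lambda$. The linear map
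$$\Phi_0+\lambda\Phi_1\colon V\otimes_\C M/\m M\to XM/ZM,\qquad g\otimes\mu\mapsto g\mu+\lambda\phi(g)\xi\mu$$
has image $I^\lambda M/ZM$. By \eqref{const}, its rank for generic $\lambda$ equals the rank of $\Phi_0$.

It follows that $\Phi_1(\ker\Phi_0)\se\mathrm{im}\,\Phi_0$. Indeed, let $(\Phi_0\tau_k)_k$ be a basis of $\mathrm{im}\,\Phi_0$, and suppose that $\Phi_0\tau=0$ and $\Phi_1\tau\notin\mathrm{im}\,\Phi_0$. The vectors $(\Phi_0+\lambda\Phi_1)\tau_k$ and $\Phi_1\tau$ would be independent for generic $\lambda$, and they lie in the image of $\Phi_0+\lambda\Phi_1$ for $\lambda\neq0$.

We apply this to $\tau=\sum_{j\in A}g_j\otimes\mu_j$ and obtain
$$\sum_{j\in A}\phi(g_j)\,\xi\mu_j\in I^0M\se JM\se W.$$
Since $\xi\mu_j\in W$ for all $j\ne1$, we get $\xi\mu_1\in W$. Thus $\xi\in M^\perp=J$, a contradiction.

\medskip
Suppose now that $(\mu_j)$ is not direct on $J$. By the first step, and after renumbering, there are a relation and a branch $D_i$ such that
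\begin{equation}\label{rel}
\sum_jf_j\mu_j=0,\qquad f_j\in Z\text{ for all }j,\qquad f_1\mu_1\text{ has a pole on }D_i.
\end{equation}
Let $H=J_{e_i}$, so that $Z\se H\subsetneq J$. We say that $\mu_j$ is \emph{special} if its annihilator $J_{[\mu_j]}$ is contained in $H$. The element $\mu_1$ is special, since it has a pole on $D_i$.

\medskip
\textit{Second step: some basis of $M$ which is direct on $H$ contains all the special $\mu_j$.}

\smallskip
We have $H:I=(J:I)_{e_i-\beta}$ with $\beta=\inf\val(I)$, so $\val(H:I)$ depends only on $\val(I)$. Write $J:\cn=t^c\cn$. Then $M\se P_c$, so $c_i>0$ and $H:\cn=J:\cn$. The induction hypothesis therefore applies to a normalized multiple of $H$. By Lemma~\ref{trunc}, $M$ has a basis $(\nu_l)$ which is direct on $H$. We choose it so that it contains as many special $\mu_j$ as possible.

Suppose that a special $\mu_j$ is missing, and write $\mu_j=\sum_la_l\nu_l$ with $a_l\in\co$. There is an index $l$ such that $a_l$ is a unit and $\nu_l$ has a non zero coordinate on $\mu_j$ in the basis $(\mu_k)$. In particular, $\nu_l$ is none of the $\mu_k$. By directness, an element of $H$ which kills $\mu_j$ also kills $\nu_l$. Hence
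$$J_{[\mu_j]}=H_{[\mu_j]}\se H_{[\nu_l]}\se J_{[\nu_l]}.$$
These inclusions are equalities. Otherwise we would have $\rho(\nu_l)\le\rho(\mu_j)$ and $\dim J\nu_l<\dim J\mu_j$, and replacing $\mu_j$ by $\nu_l$ would contradict the choice of $(\mu_k)$. So $\dim H\mu_j=\dim H\nu_l$. Replacing $\nu_l$ by $\mu_j$ thus gives a basis which is direct on $H$ and contains one more special element, a contradiction.

\medskip
\textit{Third step: conclusion.}

\smallskip
Let $(\nu_l)$ be the basis given by the second step, numbered so that $\nu_1=\mu_1$. Let $\mu_j$ be non special, and write $\mu_j=\sum_la_{jl}\nu_l$. There exists $h\in J$ with $h\mu_j=0$ and $\val_i(h)=0$. Since $xh\in H$, directness gives $xh\,a_{j1}\mu_1=0$. So the pole of $a_{j1}\mu_1$ on $D_i$ has order at most $m_i$. As $f_j\in Z$, the element $f_ja_{j1}\mu_1$ has no pole on $D_i$. But the component of \eqref{rel} in the summand $H\mu_1$ of $\bigoplus_lH\nu_l$ is
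$$f_1\mu_1+\sum_{\mu_j\text{ non special}}f_ja_{j1}\mu_1=0.$$
Hence $f_1\mu_1$ has no pole on $D_i$, which contradicts \eqref{rel}.
\end{proof}

\subsection{End of the proofs}\label{end}

\begin{proof}[Proof of Theorem~\ref{general}]
Each of (b) and (c) implies (a), and (a) implies (d) by Proposition~\ref{necessary}. Assume (d), and let $\mu_j$ and $\gamma^j$ be as in Proposition~\ref{forest}. Since we may replace $I$ by $t^vI$, both (b) and (c) follow from the equivalence of these three properties:
\begin{enumerate}
\item[(i)] $0\in\val(J:I)$;
\item[(ii)] $\val(I)\se\val(J)$;
\item[(iii)] $I\se\cn$ and $\Delta(\gamma^j-\un,I)=\emptyset$ for all $j$.
\end{enumerate}
Clearly (i) implies (ii). Since $K:J$ contains $\cn$, the class $\mu_j$ lifts to an element of $K:J$ of value $-\gamma^j$. So $\Delta(\gamma^j-\un,J)=\emptyset$ by Proposition~\ref{kst}, and (ii) implies (iii).

Assume (iii). By Proposition~\ref{kst} there are elements $\kappa_j\in K:I$ of value $-\gamma^j$. Their classes $\nu_j\in I^\perp$ satisfy $[\nu_j]=\gamma^j$. Proposition~\ref{rigid} gives a unit $u$ of $\cn$ with $u^{-1}M\se I^\perp$. Hence $u^{-1}I\se M^\perp=J$, which is (i).
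\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $D$ is smooth, all the properties hold with $\gamma^1=0$. Assume that $D$ is singular. Then $K:\m K=\co:\m=\m:\m\se\cn$, so $\cn\se\m K$. In particular, a basis of $W$ has $r$ elements.

For $J=\co$ we have $M=JM=W$, so $\co$ is split exactly when (d) holds. By Theorem~\ref{general}, properties (a), (b) and (d) are equivalent, and (c) implies (a). Assume (d), and let $\gamma^1,\dots,\gamma^r$ be as in Proposition~\ref{forest}. Their supremum is $\gamma$, since $W\se P_\alpha$ if and only if $t^\alpha\cn\se\co$. To obtain (c), we must prove that (iii) implies (i) without the hypothesis $I\se\cn$. We choose $\kappa_j\in K:I$ as above. By Proposition~\ref{rigid}, $u\sum\co\kappa_j+\cn=K$ for a unit $u$ of $\cn$. By Nakayama's lemma, $u\sum\co\kappa_j=K$. Hence $u^{-1}I\se K:K=\co$.

Finally, suppose that the formula in (c) holds with vectors $\tau^1,\dots,\tau^n$. Since $0\in\val(\co^\vee)$, Proposition~\ref{kst} gives elements $\kappa_j\in K$ of value $-\tau^j$. Let $I=K:\sum\co\kappa_j$, so that $\co\se I$. Proposition~\ref{kst} and the formula give an element $u$ of value $0$ with $uI\se\co$. Since $1\in I$, the element $u$ is a unit of $\co$, and $I=\co$. Thus $K=\sum\co\kappa_j$ and $n\ge r$.
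\end{proof}

\section{On the structure of split curves}\label{part2}

We say that $D$ is \emph{split} if it satisfies the conditions of Theorem~\ref{main}. After a combinatorial criterion, we describe split curves in two cases. We end with the curves on which every ideal is split.

\begin{cor}\label{comb}
A normalized ideal $J$ is split if and only if there are vectors $\gamma^j\in\N^p\setminus\{0\}$ which satisfy $\Delta(\gamma^j-\un,J)=\emptyset$ and \textup{(T1)--(T3)}. In particular, whether $D$ is split depends only on $\val(\co)$.
\end{cor}
\begin{proof}
By Proposition~\ref{kst}, the first condition means that $\gamma^j=[\mu_j]$ for some $\mu_j\in M$. We conclude with Proposition~\ref{forest}, and with Proposition~\ref{rigid} applied to $\nu_j=\mu_j$.
\end{proof}

\subsection{Irreducible curves}

\begin{prop}\label{irred}
An irreducible curve with semigroup $S$ and multiplicity $m$ is split if and only if one of the following holds:
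\begin{enumerate}
\item $S$ is symmetric;
\item $S=m\N\cup(c+\N)$ for some $c\ge m$;
\item $S=\big(\{0\}\cup(m+\N)\big)\setminus\{F\}$ for some $F$ with $m<F<2m$.
\end{enumerate}
\end{prop}
\begin{proof}
For a gap $f$ of $S$, the set $G(f)=\{f-s;\ s\in S,\ s<f\}$ consists of gaps. With $f_j=\gamma^j-1$, the criterion of Corollary~\ref{comb} says that some sets $G(f_j)$ form a partition of the set of gaps. A partition with at most one part exists exactly in case (1). In case (2) we take the largest gap of each non zero class modulo $m$. In case (3) we take $F$, for which $G(F)=\{1,\dots,F-m\}\cup\{F\}$, together with the gaps $f$ such that $F-m<f<m$.

Conversely, suppose that the partition given by Proposition~\ref{forest} has at least two parts. The largest gap $F$ is one of the $f_j$. Let $f$ be the next largest of them, and $d=F-f$. By Lemma~\ref{direct}(2), the elements of $S$ below $f$ are multiples of $m$, and by Lemma~\ref{direct}(3), $d<m$. An integer strictly between $f$ and $F$ lies in no $G(f_j)$, so it belongs to $S$. Hence $1,\dots,d-1\in G(F)$.

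If $f<m$, no gap other than $F$ exceeds $m$, and we are in case (2) or (3). Assume that $f>m$, and let $a$ be the largest multiple of $m$ below $f$. Since $f-a\in G(f)$, we have $f-a\ge d$. Let $1\le q<d$. Then $a+q$ is a gap. The part which contains it also contains $q$, so it is $G(F)$. Thus $F-q-a\in S$. This integer is smaller than $f$, so $F-q$ is a multiple of $m$. All the elements of $S$ below $F$ are therefore multiples of $m$, which is case (2).
\end{proof}

\begin{ex}
The curve with ring $\C\{t^4,t^5,t^7\}$ is not Gorenstein, and it is in case (3). For every fractional ideal $I$ we have $v\in\val(I^\vee)$ if and only if $6-v\notin\val(I)$ and $3-v\notin\val(I)$.

The curve with ring $\co=\C\{t^3,t^7,t^{11}\}$ is not split. The ideals $\co+\co(t^4+\lambda t^5)+t^6\cn$ all have the set of values $\{0,3,4\}\cup(6+\N)$, but $3$ is a value of the dual only for $\lambda=0$.
\end{ex}

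\begin{remar}
W.~C.~Brown and J.~Herzog \cite{BH} studied the rings for which $\dim\cn/\co=r\dim\co/t^\gamma\cn$. For these rings $W$ is free over $\co/t^\gamma\cn$, so they are particular cases of split curves.
\end{remar}

\subsection{Reducible curves}

\begin{prop}\label{glue}
\begin{enumerate}
\item Let $D=D'\cup D''$, where the scheme $D'\cap D''$ is the reduced point or a smooth branch. If $D'$ and $D''$ are split, so is $D$.
\item Assume that all the branches of $D$ are smooth. Then $D$ is split if and only if it is obtained from Gorenstein curves by successive gluings, each along a single branch.
\end{enumerate}
\end{prop}
\begin{proof}
If $C$ is a union of branches of $D$, then by \eqref{dim} its module $W(C)$ is the submodule of elements of $W$ with poles only on $C$. By Lemma~\ref{unit}, no non zero element of $W$ has poles only on one smooth branch.

(1) It follows that $W(D')\cap W(D'')=0$. The ring $\co$ is the fibre product of the rings of $D'$ and $D''$ over that of $D'\cap D''$. If the intersection is a smooth branch, this gives $\dim W=\dim W(D')+\dim W(D'')$, so $W=W(D')\oplus W(D'')$. If it is the reduced point, then $\dim W$ is larger by one. In this case we take $y\in W$ with just two poles, both simple, one on $D'$ and one on $D''$. We have $\m y=0$, and $y\notin W(D')\oplus W(D'')$ by Lemma~\ref{unit}. Hence $W=W(D')\oplus W(D'')\oplus\co y$.

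(2) One implication follows from (1). Let $D$ be split and singular, let $(\mu_j)$ be as in Proposition~\ref{forest}, and let $C_j$ be the union of the branches on which $\mu_j$ has a pole. Let $y=\sum y_l\in W(C_j)$ with $y_l\in\co\mu_l$. We join each $l\ne j$ such that $y_l\ne0$ to the branches on which $y_l$ has a pole; there are at least two of them. If this forest is not empty, one of its components contains two branches of degree one. By (T1), one of these is not in $C_j$, and $y$ has a pole on it, which is absurd. So $W(C_j)=\co\mu_j$, and $C_j$ has type one, that is, it is Gorenstein.

By duality, the equality $W=\sum W(C_j)$ says that $f\in\cn$ belongs to $\co$ if and only if its restriction to each $C_j$ is holomorphic on $C_j$. Since $\co$ is local, the incidence graph is connected. So $D$ is obtained by gluing the $C_j$ according to this tree.
\end{proof}

\begin{ex}
The curve $\{z_3=z_1z_2(z_1-z_2)=0\}\cup\{z_2=z_1z_3(z_1-z_3)=0\}\subset\C^3$ consists of five lines, and it is split of type $2$. If we list the common line first, Theorem~\ref{main}(c) holds with $\gamma^1=(2,2,2,0,0)$ and $\gamma^2=(2,0,0,2,2)$.
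\end{ex}

\subsection{Curves on which every ideal is split}

The Drozd--Roiter conditions are that $|m|\le3$ and that $(\m\cn+\co)/\co$ is cyclic. They hold if and only if $\co$ has finitely many indecomposable torsion-free modules \cite[Chapter 4]{LW}. This is also equivalent to the fact that $D$ birationally dominates a simple plane curve singularity \cite{GK}.

\begin{prop}\label{ade}
We have $\val(J:I)=\val(J)-\val(I)$ for all fractional ideals $I$ and $J$ if and only if $D$ satisfies the Drozd--Roiter conditions.
\end{prop}
\begin{proof}
The kernel of $x^b$ on $W$ is $W_{bm}$. By \eqref{dim}, $\dim W_m=|m|-1$, and $\dim W_{2m}/W_m$ is the minimal number of generators of $(\m\cn+\co)/\co$. The conditions thus say that $x$ has at most two Jordan blocks on $W$, at most one of which has size greater than one.

Assume that they hold, and let $J$ be normalized. The same restrictions apply to the Jordan blocks of $x$ on $M\se W$. If $M$ is cyclic, $J$ is split. Otherwise $M=\C[x]\mu\oplus\C\nu$ with $x\nu=0$, and $W_m\se M$. Hence $J\se\co+t^m\cn$ and $J\nu=\C\nu$, so it suffices to prove that $\nu\notin J\mu$. Suppose that $\nu\in J\mu$, and let $b=\dim\C[x]\mu$. Then
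$$M\se J\mu\se W_{[\mu]}\se W_{bm},\qquad\dim W_{bm}\le b+1=\dim M,$$
so these modules are equal. From $M=W_{[\mu]}$ we get $J=\co+t^{[\mu]}\cn$. Then $M=J\mu=\co\mu$ is cyclic, a contradiction.

Conversely, suppose first that $|m|\ge4$. Let $J=\C+\C f+t^m\cn$ with $f=(1+t_1,\dots,p+t_p)$. Then $M\se W_m$ is killed by $\m$ and has dimension $|m|-2$. Every non zero $\mu\in M$ satisfies $|[\mu]|\ge2$, so $\dim J\mu=2$. Since $2(|m|-2)>|m|-1\ge\dim JM$, the ideal $J$ is not split.

Suppose now that $|m|\le3$ and $\dim W_{2m}/W_m\ge2$. Then $|m|=3$, $\dim W_{2m}=4$ and $xW_{2m}=W_m$. A general element of $W_m$ has pole vector $m$, so there is $\mu\in W$ with $[\mu]=2m$. The module $M=W_m+\C\mu$ has dimension $3$. Every element of $M\setminus W_m$ has pole vector $2m$, and generates a module of dimension $2$ by \eqref{dim}. If $J=M^\perp$ were split, a direct basis would consist of such an element $\mu_1$ and of an element $\mu_2$ killed by $\m$. Then $\mu_2\in P_m=x\cn\mu_1$, which contradicts Lemma~\ref{direct}(3).
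\end{proof}

\end{document}
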